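\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\La}{\mathbf{L_a}}
\newcommand{\tTSCP}{\mathbf{tTSCP}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Duality for lattices via closed sets of filters and ideals]{Topological duality for lattices \\ via closed sets of filters and ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gehrke and van Gool proved that bounded lattices with admissible homomorphisms are dual to tight totally separated compact polarities. We give a short direct proof of their theorem, for objects and for morphisms, using only Zorn's lemma and basic facts about compactness.

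\noindent We show that a totally separated compact polarity amounts to a closed set of filters and a closed set of ideals of a lattice, which include the relatively maximal ones. Tightness then says that both closed sets are as small as possible, and a homomorphism is admissible when taking inverse images respects these smallest sets.
\end{abstract}

\maketitle

\section{Introduction}

The dualities of Stone \cite{Sto} and Priestley \cite{Pri} represent a bounded\footnote{Every lattice below has a least element $0$ and a greatest element $1$, and homomorphisms preserve both.} distributive lattice by means of its prime filters. A general lattice has too few of these, so a duality for lattices must choose a substitute. Urquhart \cite{Urq} and Hartung \cite{Har} use filters and ideals which are maximal subject to a disjointness condition, whereas Hartonas and Dunn \cite{HD} use all filters and all ideals. Gehrke and van Gool \cite{GvG} found an intermediate choice, which yields Boolean spaces, has functions as morphisms, and reduces to Priestley duality in the distributive case. Their main result \cite[Theorem~4.19]{GvG} is a dual equivalence between the category $\La$ of lattices with admissible homomorphisms and the category $\tTSCP$ of tight totally separated compact polarities. The purpose of this paper is to give a simpler proof of that result.

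We know of two earlier routes to these polarities. The proof in \cite{GvG} builds two distributive envelopes of a lattice from its canonical extension \cite{GH}, embeds $\La$ in a category of adjoint pairs between distributive lattices, and applies Priestley duality to that category. It then identifies the image of $\La$ by means of canonical extensions of maps. More recently, Bezhanishvili, Carai and Morandi \cite{BCM} obtained the polarities as closed subspaces of the spaces of Hartonas and Dunn, cut out by a weak form of primeness. They start from the duality for semilattices \cite{HMS} and establish a circle of equivalences which also passes through the spaces of Hartung and of Urquhart. Their morphisms are pairs of relations, which enables them to treat all lattice homomorphisms, a question that we do not pursue.

We take the description of points from \cite{BCM}, but use no earlier duality, no canonical extension and no envelope. All of the work is done inside the compact space $2^L$ of subsets of a lattice $L$. After recalling relatively maximal filters in Section~\ref{sec:filters}, we show in Section~\ref{sec:admissible} that their closure consists of the filters which are prime with respect to admissible joins. In Section~\ref{sec:duality} we consider \emph{all} closed sets of filters and of ideals that contain the relatively maximal ones. Pairs of such sets turn out to be exactly the totally separated compact polarities, and their morphisms are exactly the inverse image maps of homomorphisms. The tight polarities are the smallest pairs, and the duality (Theorem~\ref{thm:main}) follows. The contribution of the paper is this route to the theorem. The sources of its ingredients are given in Remarks~\ref{rem:credit} and~\ref{rem:compare}.

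\section{Filters and ideals}\label{sec:filters}

This section fixes notation and records the one separation principle that we need. Filters and ideals are non-empty, but need not be proper. We identify the power set of a lattice $L$ with the compact Hausdorff space $2^L$. Its topology has a base of clopen sets
\[
N(A,B) := \{z \subseteq L \mid A \subseteq z,\ B \cap z = \emptyset\} \qquad (A, B \subseteq L \text{ finite}).
\]
A condition on $z$ which involves the membership of only finitely many elements defines a clopen set. Hence the filters form a closed subset of $2^L$, as do the ideals.

\begin{dfn}
A filter of $L$ is \emph{relatively maximal} if, for some ideal $I$, it is maximal among the filters disjoint from $I$. We write $X^0_L$ for the set of these filters, and $Y^0_L$ for the set of relatively maximal ideals, defined order dually.
\end{dfn}

\begin{lem}\label{lem:zorn}
Let $L$ be a lattice.
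\begin{enumerate}
\item If a filter $F$ is disjoint from an ideal $I$, then some $x \in X^0_L$ contains $F$ and is disjoint from $I$.
\item If every $x \in X^0_L$ which contains $a$ also contains $b$, then $a \leq b$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), apply Zorn's lemma to the filters which contain $F$ and are disjoint from $I$. For (ii), if $a \nleq b$, apply (i) to ${\uparrow}a$ and ${\downarrow}b$.
\end{proof}

Each statement about filters in this paper has an order dual about ideals, obtained by applying it to $L^\op$. We use these duals freely.

\section{Admissible joins}\label{sec:admissible}

In this section we compute the closure of $X^0_L$ and determine which homomorphisms respect it. The answers involve the following notions from \cite[Definitions~3.1 and~3.19]{GvG}, which go back to MacNeille \cite{Mac} and to Bruns and Lakser \cite{BL}.

\begin{dfn}
A finite, possibly empty, set $M \subseteq L$ is \emph{join-admissible} if $a \wedge \bigvee M = \bigvee_{m \in M} (a \wedge m)$ for every $a \in L$. \emph{Meet-admissible} sets are defined order dually. A homomorphism is \emph{admissible} if images of join-admissible sets are join-admissible and images of meet-admissible sets are meet-admissible. Lattices and admissible homomorphisms form the category $\La$.
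\end{dfn}

\begin{lem}\label{lem:adm}
For a finite set $M \subseteq L$, the following are equivalent:
\begin{enumerate}
\item $M$ is join-admissible;
\item every $x \in X^0_L$ which contains $\bigvee M$ meets $M$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) $\Rightarrow$ (ii). Let $x$ be maximal among the filters disjoint from an ideal $I$, and suppose that $x$ contains $\bigvee M$ but misses $M$. For each $m \in M$, the filter generated by $x$ and $m$ meets $I$, so there is $a_m \in x$ with $a_m \wedge m \in I$. Put $a := \bigwedge_{m \in M} a_m$. Then $a \wedge \bigvee M \in x$ and $\bigvee_{m \in M} (a \wedge m) \in I$. By (i) these two elements are equal, contradicting $x \cap I = \emptyset$.

(ii) $\Rightarrow$ (i). If $x \in X^0_L$ contains $a \wedge \bigvee M$, then by (ii) it contains $a \wedge m$ for some $m \in M$. So $a \wedge \bigvee M \leq \bigvee_{m \in M} (a \wedge m)$ by Lemma~\ref{lem:zorn}(ii). The reverse inequality always holds.
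\end{proof}

\begin{dfn}
Let $X_L$ be the set of filters of $L$ which meet every join-admissible set whose join they contain. Order dually, let $Y_L$ be the set of ideals which meet every meet-admissible set whose meet they contain.
\end{dfn}

\begin{prop}\label{prop:closure}
The set $X_L$ is the closure of $X^0_L$ in $2^L$.
\end{prop}
\begin{proof}
The set $X_L$ is closed, since each join-admissible set imposes a clopen condition, and it contains $X^0_L$ by Lemma~\ref{lem:adm}. Suppose that some $x \in X_L$ has a neighbourhood $N(A,B)$ disjoint from $X^0_L$. Put $a := \bigwedge A$ and $M := \{a \wedge b \mid b \in B\}$. Every member of $X^0_L$ which contains $a$ meets $B$, and hence meets $M$. Therefore $a = \bigvee M$ by Lemma~\ref{lem:zorn}(ii), and $M$ is join-admissible by Lemma~\ref{lem:adm}. As $a \in x$, it follows that $x$ meets $M$. Then $x$ meets $B$, a contradiction.
\end{proof}

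\begin{prop}\label{prop:admhom}
A homomorphism $h : L \to K$ is admissible if, and only if, $h^{-1}[x] \in X_L$ for all $x \in X_K$ and $h^{-1}[y] \in Y_L$ for all $y \in Y_K$.
\end{prop}
\begin{proof}
The inverse image of a filter is a filter. So the condition on $X_K$ says that, for each join-admissible $M \subseteq L$, every $x \in X_K$ which contains $\bigvee h[M]$ meets $h[M]$. This holds if $h[M]$ is join-admissible, by the definition of $X_K$. Conversely, it implies that $h[M]$ is join-admissible, by Lemma~\ref{lem:adm} and the inclusion $X^0_K \subseteq X_K$. The argument for $Y_K$ is order dual.
\end{proof}

\begin{rem}\label{rem:credit}
Relatively maximal filters are the points used by Hartung \cite{Har}. Lemma~\ref{lem:adm} and its proof are a translation of \cite[Lemma~3.4]{GvG} from canonical extensions to filters. The set $X_L$ is the space of weakly prime points of \cite[Section~8]{BCM}. Proposition~\ref{prop:closure} is an elementary form of \cite[Theorem~5.3]{GvG}, where the dual space is obtained from Hartung's points by a quasi-uniform completion; compare also \cite[Sections~8 and~9]{BCM}.
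\end{rem}

\section{Topological duality}\label{sec:duality}

In this section we recall the category $\tTSCP$, describe its objects and morphisms in terms of filters and ideals, and deduce the duality.

Let $R \subseteq X \times Y$ be a relation. For $S \subseteq X$ and $T \subseteq Y$, put
\[
S^\perp := Y \setminus R[S], \qquad T^\perp := X \setminus R^{-1}[T].
\]
These operations form a Galois connection: they turn unions into intersections, $S \subseteq S^{\perp\perp}$ and $S^{\perp\perp\perp} = S^\perp$, and likewise for $T$. We quasi-order $X$ and $Y$ by
\[
x' \leq x \iff R[x'] \subseteq R[x], \qquad y \leq y' \iff R^{-1}[y'] \subseteq R^{-1}[y].
\]
Every $T^\perp$ is then a downset of $X$, and every $S^\perp$ is an upset of $Y$. Call $x \in X$ \emph{irreducible} if $R[x] \neq R[\{x' \mid x' < x\}]$, and call $y \in Y$ \emph{irreducible} if $R^{-1}[y] \neq R^{-1}[\{y' \mid y' > y\}]$. When $X$ and $Y$ are topological spaces, a \emph{clopen pair} is a pair $(U,W)$ of clopen sets $U \subseteq X$ and $W \subseteq Y$ with $U^\perp = W$ and $W^\perp = U$.

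\begin{dfn}\label{dfn:tscp}
A \emph{totally separated compact polarity}, or TSCP, consists of compact spaces $X$ and $Y$ and a relation $R \subseteq X \times Y$ such that:
\begin{itemize}
\item[(T1)] both quasi-orders are partial orders;
\item[(T2)] $S^\perp$ is clopen whenever $S$ is a clopen downset of $X$ or a clopen upset of $Y$;
\item[(T3)] if $(x,y) \notin R$, then $x \in U$ and $y \in W$ for some clopen pair $(U,W)$.
\end{itemize}
It is \emph{tight} if, in addition:
\begin{itemize}
\item[(T4)] whenever $S$ is a clopen downset of $X$ or a clopen upset of $Y$, and every irreducible point which lies in $S^{\perp\perp}$ lies in $S$, we have $S = S^{\perp\perp}$.
\end{itemize}
\end{dfn}

\begin{dfn}\label{dfn:morphism}
A \emph{morphism} $(X_1,Y_1,R_1) \to (X_2,Y_2,R_2)$ of TSCPs is a pair of continuous maps $s : X_1 \to X_2$ and $t : Y_1 \to Y_2$ satisfying:
\begin{itemize}
\item[(M1)] $x \mathrel{R_1} y$ implies $s(x) \mathrel{R_2} t(y)$;
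\item[(M2)] if $x' \mathrel{R_2} t(y)$, then $z \mathrel{R_1} y$ and $s(z) \leq x'$ for some $z \in X_1$;
\item[(M3)] if $s(x) \mathrel{R_2} y'$, then $x \mathrel{R_1} w$ and $y' \leq t(w)$ for some $w \in Y_1$.
\end{itemize}
Tight TSCPs and their morphisms, composed componentwise, form the category $\tTSCP$.
\end{dfn}

\begin{rem}
These are Definitions~4.6, 4.12, 4.16 and~4.18 of \cite{GvG}, with each downset $V$ of $Y$ replaced by its complement. The operators used there are $\Diamond U = Y \setminus U^\perp$ and $\Box V = (Y \setminus V)^\perp$. The hypothesis on irreducible points in (T4) says that $S$ is \emph{$R$-regular}, respectively that $Y \setminus S$ is \emph{$R$-coregular}. Its conclusion says that $S$ is \emph{$R$-closed}, respectively that $Y \setminus S$ is \emph{$R$-open}. Coregularity of $V$ is introduced in \cite{GvG} as the order dual of regularity; the unbound letter $U$ in the formula printed there is accordingly to be read as $Y \setminus V$.
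\end{rem}

Passing from $(X,Y,R)$ to $(Y,X,R^{-1})$ reverses both orders, preserves each of (T1)--(T4), and interchanges (M2) with (M3). We may therefore argue on one side and appeal to symmetry for the other. Note also that a pair of homeomorphisms which preserves and reflects the relation is an isomorphism of TSCPs, and preserves tightness.

The proof is organized around the following class of concrete polarities.

\begin{dfn}
Let $L$ be a lattice. An \emph{$L$-polarity} is a triple $(X,Y,R)$, where $X \subseteq 2^L$ is a closed set of filters containing $X^0_L$, $Y \subseteq 2^L$ is a closed set of ideals containing $Y^0_L$, and
\[
x \mathrel{R} y \iff x \cap y = \emptyset.
\]
For $a \in L$ we have clopen sets $\hat a := \{x \in X \mid a \in x\}$ and $\check a := \{y \in Y \mid a \in y\}$.
\end{dfn}

By Proposition~\ref{prop:closure} and its dual, there is a smallest $L$-polarity, namely
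\[
P(L) := (X_L, Y_L, R).
\]
The symmetry above turns $L$-polarities into $L^\op$-polarities, so each item of the next lemma has a counterpart with $X$ and $Y$ interchanged.

\begin{lem}\label{lem:basic}
In an $L$-polarity $(X,Y,R)$, the following hold:
\begin{enumerate}
\item $(\hat a, \check a)$ is a clopen pair for every $a \in L$;
\item $x' \leq x$ if, and only if, $x' \supseteq x$;
\item the clopen downsets of $X$ are the sets $U_M := \bigcup_{m \in M} \hat m$ with $M \subseteq L$ finite, and $U_M^\perp = \check a$, where $a = \bigvee M$;
\item the set of irreducible points of $X$ is $X^0_L$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $a \in y$, then $y$ meets every member of $\hat a$. If $a \notin y$, then Lemma~\ref{lem:zorn}(i), applied to ${\uparrow}a$ and $y$, gives a member of $\hat a$ disjoint from $y$. Thus $\hat a^\perp = \check a$, and $\check a^\perp = \hat a$ by symmetry.

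(ii) If $x' \supseteq x$, then clearly $R[x'] \subseteq R[x]$. The converse holds because each $\hat a = \check a^\perp$ is a downset.

(iii) Each $U_M$ is a clopen downset, and $U_M^\perp = \bigcap_{m \in M} \check m = \check a$, since the members of $Y$ are ideals. Now let $U$ be a clopen downset and $x \in U$. The closed sets $\hat b \setminus U$, for $b \in x$, form a down-directed family, whose intersection is empty by (ii). By compactness one of them is empty, so that $x \in \hat b \subseteq U$. Hence $U$ is a union of sets $\hat b$, and finitely many suffice because $U$ is compact.

(iv) By (ii), $x$ is irreducible exactly when, for some $y \in Y$, it is maximal under inclusion among the members of $X$ disjoint from $y$. In that case Lemma~\ref{lem:zorn}(i) extends $x$ to a member of $X^0_L \subseteq X$ disjoint from $y$, which must be $x$ itself. Conversely, let $x$ be maximal among the filters disjoint from an ideal $I$. The dual of Lemma~\ref{lem:zorn}(i) extends $I$ to some $y \in Y$ disjoint from $x$, and every filter properly containing $x$ meets $y$.
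\end{proof}

The next two propositions take care of objects.

\begin{prop}\label{prop:tight}
Every $L$-polarity is a TSCP. It is tight if, and only if, it equals $P(L)$.
\end{prop}
\begin{proof}
The spaces $X$ and $Y$ are compact, being closed in $2^L$. Items (ii) and (iii) of Lemma~\ref{lem:basic} and their counterparts give (T1) and (T2). For (T3), take $(\hat a, \check a)$ with $a \in x \cap y$.

Consider a clopen downset $U_M$ and put $a := \bigvee M$, so that $U_M^{\perp\perp} = \hat a$. By Lemmas~\ref{lem:basic}(iv) and~\ref{lem:adm}, the irreducible points in $\hat a$ all lie in $U_M$ exactly when $M$ is join-admissible. Thus (T4) for $X$ says that $U_M = \hat a$ whenever $M$ is join-admissible, which means that $X \subseteq X_L$. Since $X \supseteq X_L$ in any case, (T4) for $X$ is equivalent to $X = X_L$. By symmetry, (T4) for $Y$ is equivalent to $Y = Y_L$.
\end{proof}

\begin{prop}\label{prop:rep}
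The clopen pairs of a TSCP $(X,Y,R)$ form a lattice $L$, and $(X,Y,R)$ is isomorphic to an $L$-polarity.
\end{prop}
\begin{proof}
Write clopen pairs as $a = (U_a, W_a)$, and let $a \leq b$ mean $U_a \subseteq U_b$, or equivalently $W_a \supseteq W_b$. For finite $A \subseteq L$, the set $U := \bigcap_{a \in A} U_a = (\bigcup_{a \in A} W_a)^\perp$ is a clopen downset with $U^{\perp\perp} = U$. By (T2), $(U, U^\perp)$ is a clopen pair, and it is the meet of $A$. Symmetrically, finite joins exist and are found by intersecting second components. So $L$ is a lattice,
\[
\phi(x) := \{a \in L \mid x \in U_a\} \ \text{ is a filter,} \qquad \psi(y) := \{a \in L \mid y \in W_a\} \ \text{ is an ideal,}
\]
and the maps $\phi$ and $\psi$ into $2^L$ are continuous. By (T3) and the equation $U_a^\perp = W_a$,
\[
x \mathrel{R} y \iff \phi(x) \cap \psi(y) = \emptyset.
\]
In particular $\phi(x)$ determines $R[x]$, so $\phi$ is injective by (T1). As $X$ is compact and $2^L$ is Hausdorff, $\phi$ is a homeomorphism onto a closed set. The same goes for $\psi$.

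By symmetry, it remains only to show that $X^0_L \subseteq \phi[X]$. Let $F$ be maximal among the filters disjoint from an ideal $I$. The closed sets $U_a \setminus U_b$, for $a \in F$ and $b \in I$, form a down-directed family, and they are non-empty because $a \nleq b$. By compactness they have a common point $x$. Then $\phi(x)$ contains $F$ and is disjoint from $I$, so $\phi(x) = F$.
\end{proof}

We turn to morphisms.

\begin{prop}\label{prop:morph}
Let $(X_i,Y_i,R_i)$ be an $L_i$-polarity, for $i = 1,2$. For maps $s : X_1 \to X_2$ and $t : Y_1 \to Y_2$, the following are equivalent:
\begin{enumerate}
\item $(s,t)$ is a morphism of TSCPs;
\item there is a homomorphism $h : L_2 \to L_1$ such that $s(x) = h^{-1}[x]$ and $t(y) = h^{-1}[y]$ for all $x \in X_1$ and $y \in Y_1$.
\end{enumerate}
The homomorphism in \textup{(ii)} is unique.
\end{prop}
\begin{proof}
(i) $\Rightarrow$ (ii). Let $a \in L_2$, and consider the clopen sets $U := s^{-1}[\hat a]$ and $W := t^{-1}[\check a]$. By (M1) we have $W \subseteq U^\perp$. If $y \notin W$, then $t(y) \notin \check a = \hat a^\perp$, so $x' \mathrel{R_2} t(y)$ for some $x' \in \hat a$. Now (M2) gives $z$ with $z \mathrel{R_1} y$ and $s(z) \leq x'$. Then $z \in U$, so $y \notin U^\perp$. Hence $U^\perp = W$, and $W^\perp = U$ by symmetry.

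In particular $U$ is a clopen downset. By Lemma~\ref{lem:basic}(iii) there is $b \in L_1$ with $W = \check b$, and then $U = \hat b$. Put $h(a) := b$. By construction, $s(x) = h^{-1}[x]$ and $t(y) = h^{-1}[y]$. For finite $A \subseteq L_2$ and $x \in X_1$, we have
\[
\textstyle h(\bigwedge A) \in x \iff \bigwedge A \in s(x) \iff A \subseteq s(x) \iff \bigwedge h[A] \in x.
\]
So $h$ preserves finite meets by Lemma~\ref{lem:zorn}(ii), and finite joins by symmetry.

(ii) $\Rightarrow$ (i). Since $s^{-1}[\hat a] = \widehat{h(a)}$, the map $s$ is continuous; by Lemma~\ref{lem:zorn}(ii), this equation also shows that $s$ determines $h$. Condition (M1) holds because disjoint sets have disjoint inverse images. For (M2), suppose that $x' \cap h^{-1}[y] = \emptyset$. Then ${\uparrow}h[x']$ is a filter disjoint from $y$, and Lemma~\ref{lem:zorn}(i) extends it to some $z \in X_1$ disjoint from $y$. We have $s(z) \supseteq x'$, that is, $s(z) \leq x'$. Continuity of $t$ and (M3) follow by symmetry.
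\end{proof}

The theorem of Gehrke and van Gool is now immediate.

\begin{thm}\label{thm:main}
The assignments $L \mapsto P(L)$ and $h \mapsto (h^{-1}, h^{-1})$ define a dual equivalence between $\La$ and $\tTSCP$.
\end{thm}
\begin{proof}
Each $P(L)$ is a tight TSCP by Proposition~\ref{prop:tight}. By Propositions~\ref{prop:morph} and~\ref{prop:admhom}, the assignment $h \mapsto (h^{-1}, h^{-1})$ is a bijection from the admissible homomorphisms $L \to K$ to the morphisms $P(K) \to P(L)$. It preserves identities and reverses composition, so we have a full and faithful contravariant functor. Finally, a tight TSCP is isomorphic to a tight $L$-polarity by Proposition~\ref{prop:rep}, and this is $P(L)$ by Proposition~\ref{prop:tight}.
\end{proof}

The proof also shows that (T4) may be replaced by a more familiar condition.

\begin{cor}
A TSCP $(X,Y,R)$ is tight if, and only if, the irreducible points are dense in $X$ and in $Y$.
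\end{cor}
\begin{proof}
By Proposition~\ref{prop:rep} we may assume that it is an $L$-polarity. Now combine Lemma~\ref{lem:basic}(iv) with Propositions~\ref{prop:closure} and~\ref{prop:tight}.
\end{proof}

\begin{exa}
Let $L$ consist of $0$, $1$ and an antichain $A$ with at least three elements. Then $X^0_L = \{{\uparrow}a \mid a \in A\}$, and the only other proper filter is $\{1\}$. If $A$ is finite, then $X_L = X^0_L$, and adding the point $\{1\}$ to $X_L$ produces a TSCP which is not tight. If $A$ is infinite, then $\{1\}$ is a limit point of $X^0_L$, so every $L$-polarity contains it. Compare \cite[Example~5.4]{GvG}.
\end{exa}

\begin{rem}\label{rem:compare}
The functor $P$ agrees with the one in \cite{GvG}, although our proof does not use this. The members of $X_L$ are the sets whose characteristic functions $L \to 2$ preserve finite meets and admissible joins. By the universal property of the distributive envelope $D^\wedge(L)$ \cite[Theorem~3.9]{GvG}, they are the traces on $L$ of the prime filters of $D^\wedge(L)$. Dually, the members of $Y_L$ are the complements of the traces of the prime filters of $D^\vee(L)$, and under these identifications the relation of \cite{GvG} becomes disjointness. As to methods, representing a lattice by the clopen Galois-closed sets of a relation between filters and ideals is the idea of \cite{HD}. The topology on filters is that of \cite{HMS}, and the compactness arguments in Lemma~\ref{lem:basic}(iii) and Proposition~\ref{prop:rep} are modelled on the usual ones for Priestley duality \cite{Pri}.
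\end{rem}

\section*{Conclusion}

Propositions~\ref{prop:tight}, \ref{prop:rep} and~\ref{prop:morph} describe all totally separated compact polarities and all morphisms between them. The polarities with a given lattice $L$ of clopen pairs correspond to the choices of a closed set between $X_L$ and the set of all filters, and of a closed set between $Y_L$ and the set of all ideals. The largest choice is, after complementing the relation, the representation of Hartonas and Dunn, and there every homomorphism induces a morphism. The smallest choice is the tight one, and there exactly the admissible homomorphisms do. Thus the special objects and the special morphisms in the duality of Gehrke and van Gool both come from a single operation, that of taking the closure of the relatively maximal filters and ideals.

\end{document}
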